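\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
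\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.8em}
\title[A short proof of the AMN reduction]{A short proof of the reduction
theorem for the Alperin--McKay--Navarro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen has reduced the Alperin--McKay--Navarro conjecture, together with
block relations between $\HH$-triples in every ambient group, to an
inductive condition on simple groups. We derive the full theorem from
textbook block theory. Pairs of projective representations are replaced
by isomorphisms between twisted centers of group algebras, for which the
transfer results are short computations. The Dade--Glauberman--Nagao
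step is proved directly, by means of generic Jordan types and unique
factorization in a polynomial ring. Neither the Dade--Puig splitting
theorem nor any classification of endo-permutation modules is used.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a prime $p$. Suppose that $b$ is a $p$-block of a finite group $X$,
that $D$ is a defect group of $b$, and that $c$ is the block of $N_X(D)$
corresponding to $b$. According to the Alperin--McKay conjecture
\cite{Alp76}, the sets $\Irr_0(b)$ and $\Irr_0(c)$ of height-zero
characters have the same size. Navarro \cite{Nav04} added a Galois
action. Denote by $\HH$ the group of those
$\sigma\in\Gal(\mathbb Q^{\mathrm{ab}}/\mathbb Q)$ that act on the
$p'$-roots of unity as an integral power of $\xi\mapsto\xi^p$. The
Alperin--McKay--Navarro conjecture asserts that each $\sigma\in\HH$
fixes equally many characters in $\Irr_0(b)$ and in $\Irr_0(c)$.

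The McKay conjecture was reduced to simple groups by Isaacs, Malle and
Navarro \cite{IMN07}, and its block version by Sp\"ath \cite{Sp13}.
Navarro and Sp\"ath \cite{NS14} strengthened the latter reduction by
introducing block isomorphisms of character triples. Navarro, Sp\"ath
and Vallejo \cite{NSV20} introduced $\HH$-triples to handle the Galois
version without blocks. Recently Chen \cite{Chen} combined the two
theories and obtained the following result. Here $\Irr_0(X\mid D)$ is
the union of the sets $\Irr_0(b)$ over the blocks $b$ of $X$ with defect
group $D$. The relation $\geq_b$ and the iAMN condition are recalled in
Definitions~\ref{def:block} and~\ref{def:iamn}.

\begin{maintheoremA}[Chen]
Assume the iAMN condition at $p$ for all non-abelian finite simple
groups. For any finite groups $X\trianglelefteq A$ and any $p$-subgroup
$D$ of $X$, there is an $N_A(D)\times\HH$-equivariant bijection
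\[
 \Irr_0(X\mid D)\longrightarrow\Irr_0(N_X(D)\mid D),\qquad
 \chi\longmapsto\chi',
\]
that takes $\Irr_0(b)$ onto $\Irr_0(c)$ whenever $b$ and $c$ are Brauer
correspondents with defect group $D$, and that satisfies
\[
 (A_{\chi^{\HH}},X,\chi)_{\HH}\geq_b
 \bigl(N_A(D)_{(\chi')^{\HH}},N_X(D),\chi'\bigr)_{\HH}
\]
for all $\chi$. Consequently every finite group satisfies the
Alperin--McKay--Navarro conjecture at $p$.
\end{maintheoremA}

Chen's proof, the only one known to us, occupies three papers. The
Clifford, gluing and butterfly theorems for $\geq_b$ are developed in
\cite{ChenCT}. A Galois-equivariant Dade--Glauberman--Nagao (DGN)
correspondence is constructed in \cite{ChenDGN}. That construction uses
Fu's semilinear form \cite{Fu} of a splitting theorem of Dade and Puig
\cite{Dad80,Pui86}, which rests on Dade's classification of the
endo-permutation modules of abelian $p$-groups \cite{Dad78}. The same
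theory underlies the earlier work of Turull \cite{Tur08} and Ladisch
\cite{Lad11} above the Glauberman correspondence.

The aim of this paper is to prove Theorem~A without these results. The
block theory that we quote is contained in \cite{Nav98}. We keep the
induction on $|X:Z(X)|$ and its division into cases, which come from
Murai \cite{Mur11}, from \cite[Section~7]{NS14} and from \cite{Chen}.
The simplification has two sources.

First, we encode $\geq_b$ as a multiplicative, equivariant isomorphism
between twisted centers of group algebras that agrees modulo $p$ with
truncation to the local subgroup. We call such an isomorphism a
\emph{link}. It involves no ambient group, factor set or comparison
function. To lift a link from a normal subgroup, one extends it linearly
and takes fixed points. Graded centralizer algebras of this kind go back
to Dade \cite{Dad73}, and Marcus and Minu\c{t}\u{a} \cite{MM} used them,
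with the Brauer map, to obtain block relations between triples. For the
block condition in terms of class sums, see also \cite{Sp18}.

Second, we arrange the induction so that the DGN correspondence is needed
only for an \emph{elementary abelian} group $E$ of operators. A generic
element of the augmentation ideal of $E$ then has exactly one non-free
Jordan block on the multiplicity module. This block defines a module of
rank one over a polynomial ring. Its dual has a generator that is unique
up to a constant, and the action on that generator gives the required
splitting. The splitting is canonical and therefore Galois-equivariant.
Generic Jordan types and their tensor product formula are due to Wheeler
\cite{Whe96} and to Friedlander, Pevtsova and Suslin \cite{FPS07}; for
their connection with the Brauer construction, see \cite{JLW}. When
$|E|=p$, the underlying description of the Glauberman correspondence is
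Alperin's \cite{Alp76}. Unique factorization is used in a similar way in
the study of Brauer groups of invariant fields \cite{Bog88}. The use of
multiplicity modules, and of determinants for the $p$-part, follows
\cite{Lad11} and \cite{ChenDGN}.

Section~\ref{sec:notation} recalls the definitions, and
Section~\ref{sec:links} translates them into links.
Section~\ref{sec:clifford} treats normal subgroups and quotients.
The DGN correspondence and the quasisimple components are the subjects of
Sections~\ref{sec:dgn} and~\ref{sec:components}. The induction is carried
out in Section~\ref{sec:reduction}.

\section{Notation and the inductive condition}\label{sec:notation}

\subsection{Notation and standard facts}
Put $\KK=\mathbb Q^{\mathrm{ab}}$, a splitting field for all finite
groups. Let $\OO$ be the localization of its ring of integers at a prime
above $p$. This is a valuation ring, with maximal ideal $\pp$ and
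algebraically closed residue field $k$, and it is stable under $\HH$.

We write $c_x$ for the map $y\mapsto xyx^{-1}$, and
$c_Y=\{c_y\mid y\in Y\}$. A subscript on a group denotes a stabilizer.
For $Y\leq X$, the linear map $\pr_Y\colon\KK X\to\KK Y$ deletes the terms
outside $Y$. The central idempotent of $\chi\in\Irr(X)$ is $e_\chi$, and
$e_{\cS}=\sum_{\chi\in\cS}e_\chi$. We regard $\KK Xe_\chi$ as a matrix
algebra of degree $\chi(1)$. If $\cS$ is a set of irreducible characters
of a normal subgroup, $\Irr(X\mid\cS)$ consists of the characters lying
over a member of $\cS$.

The group $\Aut(X)\times\HH$ acts on the ring $\KK X$ from the left by
\[
 (a,\sigma)\Bigl(\sum\alpha_xx\Bigr)=\sum\sigma(\alpha_x)\,a(x),
\]
and on $\Irr(X)$ by $e_{g\chi}=g(e_\chi)$. The character
$\chi^{h\sigma}\colon x\mapsto\sigma(\chi(hxh^{-1}))$ of \cite{Chen} is
thus $(c_h^{-1},\sigma)\chi$.

We use the following facts from \cite[Chapters~4 and~9]{Nav98}.
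\begin{enumerate}[label=\textup{(B\arabic*)}]
\item If the central character of a block is nonzero on the class sum of
$y$, then $C_X(y)$ contains a defect group. For each defect group $D$
there is such a $y$ with $D\in\Syl_p(C_X(y))$. Defect groups contain
$O_p(X)$ and are \emph{radical}, that is, $D=O_p(N_X(D))$.
\item If $c^X$ is defined, a defect group of $c$ lies in one of $c^X$.
If $N_X(D)\leq Y\leq X$, block induction is a bijection between the
blocks of $Y$ and of $X$ with defect group $D$. For $Y=N_X(D)$ its
inverse is given on idempotents by the Brauer homomorphism $\Br_D$.
\item Let $Z\leq Z(X)$, let $\bar D\leq X/Z$ be a $p$-subgroup, and let
$D$ be the unique Sylow $p$-subgroup of its preimage. Then
$\Irr_0(X/Z\mid\bar D)$ inflates to the set of characters in
$\Irr_0(X\mid D)$ with $Z$ in their kernel. If $Z$ is a $p$-group, the
blocks of $X$ with defect group $D$ correspond to those of $X/Z$ with
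defect group $\bar D$, and corresponding blocks have the same simple
modules.
\item Let $Z\leq Z(X)$ be a $p$-group and $W$ a simple projective
$k[X/Z]$-module. The block of $X$ containing $W$ has exactly one
irreducible character over each $\lambda\in\Irr(Z)$, and this character
reduces to $W$ modulo $\pp$.
\end{enumerate}

\begin{lemma}\label{lem:height}
Let $D\leq X$ be a $p$-subgroup and $\chi\in\Irr(X)$. Then
$\chi\in\Irr_0(X\mid D)$ if and only if $\chi(1)_p=|X:D|_p$ and
$\chi(y)\in\OO^\times$ for some $y\in C_X(D)$.
\end{lemma}

\begin{proof}
Assume that $\chi(1)_p=|X:D|_p$. For $y\in C_X(D)$, the algebraic integer
$|X:C_X(y)|\chi(y)/\chi(1)$ divides $\chi(y)$ in $\OO$. So $\chi(y)$ is a
unit if and only if this integer is a unit and $D\in\Syl_p(C_X(y))$. The
defect groups of $\bl(\chi)$ have order at least $|D|$, and (B1) gives
the result.
\end{proof}

In particular, $\Aut(X)_D\times\HH$ stabilizes $\Irr_0(X\mid D)$.

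\subsection{Block relations}
An \emph{$\HH$-triple} $(A,X,\chi)_\HH$ consists of finite groups
$X\trianglelefteq A$ and a character $\chi\in\Irr(X)$ whose orbit
$\chi^\HH$ is $A$-stable. A projective representation $\PP$ of $A_\chi$
over $\KK$ is \emph{associated} with $\chi$ if $\PP_X$ affords $\chi$ and
$\PP(xy)=\PP(x)\PP(y)$ whenever $x$ or $y$ lies in $X$. We always require
its factor set to consist of roots of unity. For
$(h,\sigma)\in(A\times\HH)_\chi$, the \emph{comparison function}
$\mu_{h,\sigma}$ is the function on $A_\chi$, equal to $1$ on $X$, such
that
\begin{equation}\label{eq:comparison}
 \PP(hxh^{-1})^\sigma=\mu_{h,\sigma}(x)\,B\,\PP(x)B^{-1}
 \qquad(x\in A_\chi)
\end{equation}
for some invertible matrix $B$.

\begin{definition}[\cite{Chen}]\label{def:block}
Let $(A,X,\chi)_\HH$ and $(H,Y,\chi')_\HH$ be $\HH$-triples with
$H\leq A$ and $Y=X\cap H$. The relation
$(A,X,\chi)_\HH\geq_b(H,Y,\chi')_\HH$ means that the following hold for
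some pair $\PP,\PP'$ associated with $\chi,\chi'$.
\begin{enumerate}
\item $A=XH$, $C_A(X)\leq H$ and
$(H\times\HH)_\chi=(H\times\HH)_{\chi'}$.
\item The factor sets agree on $H_\chi$, and each element of $C_A(X)$ acts
by the same scalar in $\PP$ and $\PP'$.
\item For $(h,\sigma)\in(H\times\HH)_\chi$, the two comparison functions
agree on $H_\chi$.
\item Some common defect group $D$ of $\bl(\chi)$ and $\bl(\chi')$ has
$N_X(D)\leq Y$. Whenever $X\leq J\leq A_\chi$ and $\QQ$ is an irreducible
projective representation of $J/X$ with factor set inverse to that of
$\PP_J$, we have
\[
 \bl\bigl(\tr(\QQ\otimes\PP')_{J\cap H}\bigr)^J
 =\bl\bigl(\tr(\QQ\otimes\PP)_J\bigr).
\]
\end{enumerate}
\end{definition}

\subsection{The inductive condition}

\begin{definition}[\cite{Chen}]\label{def:iamn}
A non-abelian simple group with universal covering group $U$ satisfies
the \emph{iAMN condition} at $p$ if each non-central radical $p$-subgroup
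$R$ of $U$ admits the following data, where $\Gamma=\Aut(U)_R$.
\begin{enumerate}
\item A $\Gamma$-stable subgroup $L_R$ with $N_U(R)\leq L_R<U$.
\item A $\Gamma\times\HH$-equivariant bijection $\theta\mapsto\theta'$
from $\Irr_0(U\mid R)$ to $\Irr_0(L_R\mid R)$. Corresponding characters
lie over the same character of $Z(U)$, their blocks have the same Brauer
correspondent in $N_U(R)$, and
\[
 (\bar U\rtimes\Gamma_{\theta^\HH},\bar U,\bar\theta)_\HH\geq_b
 (\bar L_R\rtimes\Gamma_{\theta^\HH},\bar L_R,\bar\theta')_\HH,
\]
where bars denote passage to the quotient by $Z(U)\cap\ker\theta$.
\end{enumerate}
\end{definition}

\section{Twisted centers and links}\label{sec:links}

\subsection{Twisted centers}
For $a\in\Aut(X)$, put
\[
 T_a(X)=\{t\in\KK X\mid tx=a(x)t\text{ for all }x\in X\},\qquad
 T_a^\OO(X)=T_a(X)\cap\OO X.
\]
The orbits of the action $y\mapsto a(x)yx^{-1}$ of $X$ on itself are the
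\emph{$a$-classes}. Their sums form a basis of $T_a(X)$ over $\KK$ and of
$T_a^\OO(X)$ over $\OO$. We have $T_1(X)=Z(\KK X)$,
$T_a(X)T_{a_1}(X)\subseteq T_{aa_1}(X)$ and $xT_a(X)=T_{c_xa}(X)$. If $a$
stabilizes $Y\leq X$, then $\pr_Y$ maps $T_a(X)$ into $T_a(Y)$.

The space $T_a(\chi)=T_a(X)e_\chi$ is zero unless $a$ fixes $\chi$. If
$a$ fixes $\chi$, it is a line by Schur's lemma, spanned by the matrix of
$a$ in an extension of $\chi$ to $X\rtimes\langle a\rangle$. Call
$t\in T_a(\chi)$ \emph{normalized} if it is a unit of finite order in
$\KK Xe_\chi$. Since some power of $t$ is scalar, this means that
$\det t$ is a root of unity. So normalized elements exist, they are
unique up to roots of unity, and products of normalized elements of
$\KK Xe_\chi$ are normalized.

If $t$ is normalized and $\omega\in\KK$, the eigenvalues of $\omega t$ are
$\omega$ times roots of unity. Hence
\begin{equation}\label{eq:integral}
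 T_a^\OO(X)e_\chi\subseteq\OO t.
\end{equation}
For $s,s_1\in T_a(X)$, write $s\equiv s_1$ if all eigenvalues of $s-s_1$
lie in $\pp$. Equivalently, each nonzero component $(s-s_1)e_\chi$ is an
element of $\pp$ times a normalized element. Note that if $\Lambda$ is an
$\OO$-algebra of matrices, finitely generated as a module, then any
eigenvalue in $\KK$ of an element of $\pp\Lambda$ lies in $\pp$. Indeed,
such an element has the form $\varpi w$ with $\varpi\in\pp$ and $w$
integral over $\OO$.

\begin{lemma}\label{lem:central}
If $\nu$ is a faithful linear character of $C\leq Z(X)$, then
$T_a(X)\cap\OO Xe_\nu=T_a^\OO(X)e_\nu$.
\end{lemma}

\begin{proof}
Multiplication by $C$ permutes the $a$-classes. An element of the left
side is therefore a sum of terms $\alpha_\Omega\Omega^+e_\nu$, where
$\Omega^+$ is the sum of $\Omega$ and we take one $a$-class $\Omega$ from
each $C$-orbit. If $c\Omega=\Omega$ with $1\ne c\in C$, then
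$\Omega^+e_\nu=\nu(c)\Omega^+e_\nu$ vanishes. The elements $xe_\nu$, with
$x$ in one of the remaining chosen classes, are part of an $\OO$-basis of
$\OO Xe_\nu$. So $\alpha_\Omega\in\OO$ for these classes. The opposite
inclusion is clear.
\end{proof}

\subsection{Links}
Let $Y\leq X\leq X_0$ be finite groups, and let
$\GG\leq\Aut(X_0)\times\HH$ stabilize $X$ and $Y$. Put
$\GG^\circ=\GG\cap\Aut(X_0)$. The group $X_0$ only serves to allow an
unfaithful action on $X$, and $c_y$ is read as an automorphism of $X_0$.

\begin{definition}\label{def:link}
Let $\cS\subseteq\Irr(X)$ and $\cT\subseteq\Irr(Y)$ be $\GG$-stable. A
\emph{$\GG$-link} $\cS\to\cT$ is a family of linear bijections
\[
 \Phi_a\colon T_a(X)e_{\cS}\longrightarrow T_a(Y)e_{\cT}
 \qquad(a\in\GG^\circ)
\]
with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\Phi_{aa_1}(tt_1)=\Phi_a(t)\Phi_{a_1}(t_1)$.
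\item $\Phi_{c_y}(ye_{\cS})=ye_{\cT}$ whenever $y\in Y$ and $c_y\in\GG$.
\item $\Phi_{gag^{-1}}(gt)=g\Phi_a(t)$ for $g\in\GG$.
\item The bijection $\chi\mapsto\chi'$ defined by
$\Phi_1(e_\chi)=e_{\chi'}$ satisfies $\chi(1)_p=|X:Y|_p\,\chi'(1)_p$.
\item $\Phi_a(ze_{\cS})\equiv\pr_Y(z)e_{\cT}$ for all $z\in T_a^\OO(X)$.
\end{enumerate}
A family satisfying (L1)--(L4) is a \emph{weak link}.
\end{definition}

By (L1), $\Phi_1$ is an algebra isomorphism, so (L4) makes sense. Also
$\Phi_a$ maps $T_a(\chi)$ onto $T_a(\chi')$, and both $\Phi_a$ and its
inverse preserve normalized elements and the relation $\equiv$. The
bijection $\chi\mapsto\chi'$ is $\GG$-equivariant, and by (L2) it
preserves central characters on $Y\cap Z(X_0)$. A link can be restricted
to a subgroup of $\GG$ and to a stable subset of $\cS$. A link for the
image of $\GG$ in $\Aut(X)\times\HH$ is also a $\GG$-link.

\begin{lemma}\label{lem:formal}
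Keep the notation above.
\begin{enumerate}
\item A composite of $\GG$-links is a $\GG$-link. Conversely, let
$\Psi\colon\cS\to\cT_1$ and $\Theta\colon\cT\to\cT_1$ be $\GG$-links, where
$\cT_1\subseteq\Irr(Y_1)$ and $Y_1\leq Y$ contains every $y\in Y$ with
$c_y\in\GG$. Then $\Theta^{-1}\Psi$ is a $\GG$-link.
\item Every $\GG$-link $\cS\to\cT$ extends to a $c_Y\GG$-link.
\item A $\GG$-equivariant bijection $\cS\to\cT$ comes from a $\GG$-link
if there is a $\GG_\chi$-link $\chi\to\chi'$ for one $\chi$ in each orbit.
\item Let $K\trianglelefteq X$ and $K\leq I\leq X$, with $K$ and $I$
stable under $\GG$. Let $\cS_0\subseteq\Irr(K)$ be stable under $\GG$ and
$I$, and disjoint from $c_x\cS_0$ for $x\in X\setminus I$. Then
$t\mapsto te_{\cS_0}$ is a $\GG$-link
$\Irr(X\mid\cS_0)\to\Irr(I\mid\cS_0)$, inverse to induction on characters.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conditions (L1)--(L4) are immediate. Condition (L5) follows from
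$\pr_{Y_1}\pr_Y=\pr_{Y_1}$, because links and their inverses preserve
$\equiv$.

(ii) Put $\Phi_{c_ya}(yt)=y\Phi_a(t)$ for $y\in Y$. This is well defined
by (L1) and (L2), and it is multiplicative because
$yt\,y_1t_1=y\,a(y_1)\,tt_1$ on both sides. It satisfies (L2) for all
$y\in Y$, and hence commutes with $c_Y$ as well as with $\GG$. Finally,
$\pr_Y(yz)=y\pr_Y(z)$ gives (L5).

(iii) On the component of $g\chi$, use $g\Phi g^{-1}$. By (L3) for
$\GG_\chi$, this depends only on $g\chi$.

(iv) Put $e=e_{\cS_0}$, so that $exe=0$ for $x\notin I$. For
$t\in T_a(X)$ we have $te=et$, and therefore $te=ete=\pr_I(t)e$. This
gives (L1)--(L3) and (L5). The inverse map is
$u\mapsto\sum_{x\in X/I}a(x)ux^{-1}$. A simple $\KK X$-module $W$ with
$eW\ne0$ is induced from $eW$, which gives (L4) and the last assertion.
\end{proof}

\subsection{A criterion for the block relation}

\begin{proposition}\label{prop:dictionary}
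Let $(A,X,\chi)_\HH$ and $(H,Y,\chi')_\HH$ be as in
Definition~\ref{def:block} and satisfy its condition \textup{(i)}.
Suppose that $\chi\in\Irr_0(X\mid D)$, $\chi'\in\Irr_0(Y\mid D)$ and
$N_X(D)\leq Y$. Let $\GG$ be the stabilizer of $\chi$ in
$c_H\times\HH\leq\Aut(X)\times\HH$. Then
$(A,X,\chi)_\HH\geq_b(H,Y,\chi')_\HH$ if and only if there is a
$\GG$-link $\chi\to\chi'$.
\end{proposition}

\begin{proof}
Condition (L4) holds by hypothesis. We use the restrictions $\PP_X$ and
$\PP'_Y$ to identify $\KK Xe_\chi$ and $\KK Ye_{\chi'}$ with matrix
algebras. For $h\in H_\chi$, the matrices $\PP(h)$ and $\PP'(h)$ are then
normalized elements of $T_{c_h}(\chi)$ and $T_{c_h}(\chi')$. We match
pairs $(\PP,\PP')$ with families $\Phi$ by requiring
\begin{equation}\label{eq:match}
 \Phi_{c_h}(\PP(h))=\PP'(h)\qquad(h\in H_\chi).
\end{equation}
If a pair satisfies Definition~\ref{def:block}(ii), then multiplying $h$
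by an element of $C_A(X)$ multiplies $\PP(h)$ and $\PP'(h)$ by the same
scalar. So \eqref{eq:match} defines a family, which satisfies (L1) and
(L2). Conversely, given a family with (L1) and (L2), choose normalized
$t_h\in T_{c_h}(\chi)$ for $h$ in a transversal of $Y$ in $H_\chi$, with
$t_1=e_\chi$. Put $\PP(xh)=xt_h$ and $\PP'(yh)=y\Phi_{c_h}(t_h)$ for
$x\in X$ and $y\in Y$. This is an associated pair satisfying
\eqref{eq:match}, and hence (ii). It remains to show that, under
\eqref{eq:match}, (iii) is equivalent to (L3) and (iv) to (L5).

Let $g=(c_h^{-1},\sigma)\in\GG$. Restricting \eqref{eq:comparison} to $X$
shows that $g$ acts on the matrix algebra $\KK Xe_\chi$ by
$t\mapsto B^{-1}t^\sigma B$. Thus \eqref{eq:comparison} says that
$g(\PP(hxh^{-1}))=\mu_{h,\sigma}(x)\PP(x)$, and likewise for $\PP'$. So
the comparison functions agree if and only if $\Phi$ commutes with $g$.

For $h\in H_\chi$ and $z_h\in T^\OO_{c_h^{-1}}(X)$, the products
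$z_h\PP(h)$ and $\pr_Y(z_h)\PP'(h)$ are scalars $\omega_h$ and
$\omega_h'$. Condition (L5) says that $\omega_h-\omega'_h\in\pp$ for all
such $h$ and $z_h$. Let $J$ and $\QQ$ be as in (iv). Every
$z\in Z(\OO J)$ has the form $\sum_hz_hh$, with $h$ running over a
transversal of $Y$ in $J\cap H$ and $z_h$ as above. The scalars by which
$z$ and $\pr_{J\cap H}(z)$ act in $\QQ\otimes\PP$ and $\QQ\otimes\PP'$
differ by the scalar matrix
\[
 \sum_h(\omega_h-\omega_h')\,\QQ(h).
\]
The $\OO$-span of the matrices $\QQ(h)$ is a ring. So (L5) implies that
this scalar lies in $\pp$, which is (iv). For the converse, take
$J=X\langle h\rangle$ and $z=z_hh$. This element is central in $\OO J$,
since the $X$-classes in $Xh$ are $J$-classes. As $J/X$ is cyclic,
$\QQ(h)$ is a root of unity, and (iv) gives $\omega_h-\omega'_h\in\pp$.
\end{proof}

\subsection{Links and defect groups}
In this subsection $D$ is a $p$-subgroup with $N_X(D)\leq Y$.

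\begin{lemma}\label{lem:defect}
If $\chi$ and $\chi'$ correspond under a link, then
$\bl(\chi')^X=\bl(\chi)$. If $\chi'\in\Irr_0(Y\mid D)$, then
$\chi\in\Irr_0(X\mid D)$. If $\chi\in\Irr_0(X\mid D)$, then
$\chi'\in\Irr_0(Y\mid D^x)$ for some $x\in X$ with $D^x\leq Y$.
\end{lemma}

\begin{proof}
The first assertion is (L5) for $a=1$, and the second follows from (B2)
and (L4). In the third, a defect group of $\bl(\chi')$ lies in some $D^x$
by (B2), and its order is at least $|Y|_p/\chi'(1)_p=|D|$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\GG$ stabilize $D$ and contain $c_{N_X(D)}$. A weak $\GG$-link
$\Irr_0(X\mid D)\to\Irr_0(Y\mid D)$ is a link provided that \textup{(L5)}
holds whenever $a$ centralizes $D$ and $z$ is the sum of the $a$-class
of~$1$.
\end{lemma}

\begin{proof}
Let $a\in\GG^\circ$, and let $z$ be the sum of an $a$-class $\Omega$.
Suppose that $D$ fixes some $x\in\Omega$ in the twisted action. Then
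$a(d)=xdx^{-1}$ for $d\in D$. So $x\in N_X(D)$, the automorphism
$a_1=c_x^{-1}a$ centralizes $D$, and $x^{-1}\Omega$ is the $a_1$-class of
$1$. Multiplying the assumed congruence by $x$ gives (L5) for $z$.

Otherwise $D$ has no fixed point on $\Omega$. Let
$\chi\in\Irr_0(X\mid D)$ be $a$-invariant, write $ze_\chi=\omega t$ with
$t$ normalized, and choose $y$ as in Lemma~\ref{lem:height}. Then
\[
 \omega\chi(y)=\sum_{x\in\Omega}\chi(t^{-1}xy).
\]
The terms are traces of normalized elements, so they lie in $\OO$. They
are constant on $D$-orbits, because
$t^{-1}a(d)xd^{-1}y=d(t^{-1}xy)d^{-1}$. Hence $\omega\in\pp$. The same
argument applies to $\Omega\cap Y$ and $\chi'$, so both sides of (L5) are
$\equiv0$.
\end{proof}

\section{Centralization, descent and transfer}\label{sec:clifford}

\subsection{The Clifford extension}
Let $K\trianglelefteq X$ and $\zeta\in\Irr(K)$. Inside
$\KK X_\zeta e_\zeta$, put
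\[
 V_\zeta=\{s^{-1}x\mid x\in X_\zeta,\ s\in T_{c_x}(\zeta),\
                       (\det s)^{|K|}=1\}.
\]
These elements commute with $\KK K$, so
$(s^{-1}x)(s_1^{-1}x_1)=(ss_1)^{-1}xx_1$. Thus $V=V_\zeta$ is a finite
group. It maps onto $X_\zeta/K$, and the kernel $C$ consists of scalars.
In particular,
\begin{equation}\label{eq:index}
 |V_\zeta:Z(V_\zeta)|\leq|X:K|.
\end{equation}
Let $\nu$ be the inclusion $C\to\KK^\times$. The span of $V$ has dimension
$|X_\zeta:K|$, and we identify it with $\KK Ve_\nu$. Multiplication gives
\begin{equation}\label{eq:tensor}
 \KK X_\zeta e_\zeta=\KK Ke_\zeta\otimes\KK Ve_\nu.
\end{equation}
So each $\rho\in\Irr(V\mid\nu)$ corresponds to a character
$\gamma\in\Irr(X_\zeta\mid\zeta)$, with $e_\gamma=e_\rho$ and
$\gamma(x)=\zeta(s)\rho(s^{-1}x)$. We say that the pair $(\zeta,\rho)$
\emph{yields} $\gamma^X$. By the Clifford correspondence, the pairs
yielding a given $\chi\in\Irr(X)$ form one $X$-orbit.

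No choices enter this construction. Hence an element
$g=(a,\sigma)\in\Aut(X)_K\times\HH$ restricts to a group isomorphism
$\hat g\colon V_\zeta\to V_{g\zeta}$, and acts on the span of $V_\zeta$ as
$(\hat g,\sigma)$. For a $p$-subgroup $D\leq X_\zeta$, let $Q_\zeta(D)$ be
the unique Sylow $p$-subgroup of the preimage of $KD/K$ in $V_\zeta$.

The next lemma is essentially known; see \cite{Mur94} and
\cite[Proposition~2.5]{NS14}.

\begin{lemma}\label{lem:murai}
Every $\chi\in\Irr_0(X\mid D)$ is yielded by a pair $(\zeta,\rho)$ such
that $\zeta$ is $D$-invariant, $\zeta\in\Irr_0(K\mid D\cap K)$ and
$\rho\in\Irr_0(V_\zeta\mid Q_\zeta(D))$.
\end{lemma}

\begin{proof}
Choose $y\in C_X(D)$ with $\chi(y)\in\OO^\times$, and write
$\chi(y)=\sum_\zeta\chi(ye_\zeta)$. A nonzero term has $y\in X_\zeta$ and
equals $\gamma(y)$, where $\gamma$ is the Clifford correspondent of $\chi$
over $\zeta$. The terms are constant on $D$-orbits, so $\gamma(y)$ is a
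unit for some $D$-invariant $\zeta$. Put $V=V_\zeta$ and $Q=Q_\zeta(D)$,
and take $v=s^{-1}y\in V$. As $\gamma(y)=\zeta(s)\rho(v)$, both $\zeta(s)$
and $\rho(v)$ are units.

For $d\in D$, the element $c_d(s)$ is a multiple of $s$ with the same
nonzero trace, so it equals $s$. Hence $D$ and $Q$ centralize $v$. Let
$\tilde\zeta$ extend $\zeta$ to $K\langle y\rangle$. Then $\tilde\zeta(y)$
is a unit, being $\zeta(s)$ times a root of unity. The central character
values
\[
 \omega=\frac{|K:C_K(y)|\,\tilde\zeta(y)}{\zeta(1)}
 \qquad\text{and}\qquad
 \frac{|V:C_V(v)|\,\rho(v)}{\rho(1)}
\]
lie in $\OO$, so $\zeta(1)_p\leq|K:C_K(y)|_p\leq|K:D\cap K|_p$ and
$\rho(1)_p\leq|V:Q|_p$. On the other hand,
\[
 \zeta(1)_p\,\rho(1)_p=\gamma(1)_p=|X_\zeta:D|_p=|K:D\cap K|_p\,|V:Q|_p.
\]
So equality holds throughout, and $\omega$ is a unit.
Lemma~\ref{lem:height} now gives the assertion about $\rho$.

Let $m$ be the order of $y$ and $\kappa$ the sum of its $K$-conjugates.
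Then $w=y\kappa^{m-1}$ lies in $\OO K$ and commutes with $D\cap K$, and
$\zeta(w)=\tilde\zeta(y)\omega^{m-1}$ is a unit. Summing over
$(D\cap K)$-orbits, we see that $\zeta$ has a unit value on
$C_K(D\cap K)$. Lemma~\ref{lem:height} applies again.
\end{proof}

\subsection{Descent}
Let $\mathsf L(X)$ be the following assertion: for every $p$-subgroup $D$
of $X$, there is an $(\Aut(X)_D\times\HH)$-link
$\Irr_0(X\mid D)\to\Irr_0(N_X(D)\mid D)$.

\begin{proposition}\label{prop:descent}
Let $D\leq X$ be a $p$-subgroup, let $\GG=\Aut(X)_D\times\HH$, and let
$K\trianglelefteq X$ be $\GG$-stable. If $\mathsf L(V_\zeta)$ holds for all
$\zeta\in\Irr(K)$, then there is a $\GG$-link
$\Irr_0(X\mid D)\to\Irr_0(Y\mid D)$, where $Y=N_X(KD)$.
\end{proposition}

\begin{proof}
Replace $\GG$ by $c_Y\GG$, which stabilizes $KD$. For a $D$-invariant
$\zeta$, put $Q_\zeta=Q_\zeta(D)$ and $V'_\zeta=N_{V_\zeta}(Q_\zeta)$. The
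group $V'_\zeta$ is the preimage of $Y_\zeta/K$, so it is the Clifford
extension formed inside $Y$. Let $\mathcal A$ and $\mathcal B$ be the sets
of pairs $(\zeta,\rho)$ and $(\zeta,\rho')$ in which $\zeta$ is
$D$-invariant and $\rho\in\Irr_0(V_\zeta\mid Q_\zeta)$ and
$\rho'\in\Irr_0(V'_\zeta\mid Q_\zeta)$ lie over $\nu$. For one $\zeta$ in
each $\GG$-orbit, fix a link $\Phi$ given by $\mathsf L(V_\zeta)$. These
links preserve central characters, and transporting their character
bijections gives a $\GG$-equivariant bijection
$\mathcal A\to\mathcal B$.

Let $\cS\subseteq\Irr(X)$ and $\cT\subseteq\Irr(Y)$ be the sets of
characters yielded by $\mathcal A$ and $\mathcal B$. Then $\cT$ is
parametrized by the $Y$-orbits on $\mathcal B$. The same holds for $\cS$
and $\mathcal A$. Indeed, suppose that $x\in X$ carries
$(\zeta,\rho)\in\mathcal A$ to $(\zeta_1,\rho_1)\in\mathcal A$. Then $KD/K$
and $c_x(KD)/K$ are both images of defect groups of $\bl(\rho_1)$, so we
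may adjust $x$ by an element of $X_{\zeta_1}$ to get $x\in Y$. We obtain a
$\GG$-equivariant bijection $\cS\to\cT$.

Let $\zeta$ be one of the chosen representatives. Let $(\zeta,\rho)$ and
its image $(\zeta,\rho')$ yield $\chi=\gamma^X$ and $\chi'=(\gamma')^Y$,
and let $\GG_0$ be the stabilizer of $(\zeta,\rho)$, so that
$\GG_\chi=c_Y\GG_0$. For $a\in\GG_0^\circ$, \eqref{eq:tensor} gives
$T_a(\gamma)=T_a(\zeta)\otimes T_{\hat a}(\rho)$, and similarly for
$\gamma'$. Define
\[
 \Psi_a=\mathrm{id}\otimes\Phi_{\hat a}\colon
 T_a(\gamma)\longrightarrow T_a(\gamma').
\]
Conditions (L1), (L3) and (L4) are inherited from $\Phi$. So is (L2),
since for $y\in Y_\zeta$ we have $ye_\zeta=s\otimes v$ with
$v\in V'_\zeta$ and $\hat c_y=c_v$.

For (L5), let $z\in T_a^\OO(X_\zeta)$ and fix a normalized
$s\in T_a(\zeta)$. Write $z=\sum z_xx$ over a transversal of $K$, so that
$z_x\in T^\OO_{ac_x^{-1}}(K)$, and choose $s_x^{-1}x\in V_\zeta$. By
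\eqref{eq:integral}, $z_xe_\zeta\in\OO ss_x^{-1}$. Therefore
\[
 ze_\zeta=s\otimes w,\qquad
 \pr_{Y_\zeta}(z)e_\zeta=s\otimes\pr_{V'_\zeta}(w),\qquad
 w\in T_{\hat a}(V_\zeta)\cap\OO V_\zeta e_\nu.
\]
By Lemma~\ref{lem:central}, (L5) for $\Phi$ applies to $w$. So $\Psi$ is
a $\GG_0$-link $\gamma\to\gamma'$.

Lemma~\ref{lem:formal}(iv) provides $\GG_0$-links $\chi\to\gamma$ and
$\chi'\to\gamma'$. Parts (i), (ii) and (iii) of that lemma now give in
turn a $\GG_0$-link $\chi\to\chi'$, a $\GG_\chi$-link $\chi\to\chi'$, and
a $\GG$-link $\cS\to\cT$.

By Lemma~\ref{lem:murai}, $\Irr_0(X\mid D)\subseteq\cS$ and
$\Irr_0(Y\mid D)\subseteq\cT$. In view of Lemma~\ref{lem:defect}, these
subsets correspond once we know that
$\chi'\in\cT\cap\Irr_0(Y\mid D^x)$ forces $x\in Y$. By
Lemma~\ref{lem:murai}, such a $\chi'$ is yielded by a pair
$(\zeta,\rho')$ for which $\bl(\rho')$ has defect group $Q_\zeta(D^x)$.
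This pair lies in $\mathcal B$, so the only defect group of $\bl(\rho')$
is the normal subgroup $Q_\zeta$. Hence $KD^x=KD$, as required.
\end{proof}

\subsection{Transfer from a normal subgroup}

\begin{lemma}\label{lem:lift}
Let $N\trianglelefteq X=NY$ and $M=N\cap Y$. Suppose that $\GG$ stabilizes
$N$ and $Y$ and contains $c_Y$. Let $\Phi\colon\cS\to\cT$ be a weak
$\GG$-link, with $\cS\subseteq\Irr(N)$ and $\cT\subseteq\Irr(M)$. Then
there is a weak $\GG$-link $\Psi\colon\Irr(X\mid\cS)\to\Irr(Y\mid\cT)$ that
agrees with $\Phi$ on elements of $\KK N$. If $\Phi$ is a link, so is
$\Psi$.
\end{lemma}

\begin{proof}
Put $e=e_{\cS}$ and $f=e_{\cT}$. With $y$ running over a transversal of
$M$ in $Y$, define a linear bijection
\[
 \Psi_a\colon\bigoplus_yT_{ac_y^{-1}}(N)e\,y\longrightarrow
             \bigoplus_yT_{ac_y^{-1}}(M)f\,y,\qquad
 uy\longmapsto\Phi_{ac_y^{-1}}(u)\,y.
\]
By (L1) and (L2), it is independent of the transversal. It commutes with
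$\GG$, and it is multiplicative because
$(uy)(u_1y_1)=u\,c_y(u_1)\,yy_1$. Also $\Psi_{c_y}(ey)=fy$. It follows that
$\Psi_a$ commutes with the maps $t\mapsto a(y)ty^{-1}$ for $y\in Y$. Its
domain and codomain are the twisted fixed points of $N$ in $\KK Xe$ and of
$M$ in $\KK Yf$. Taking fixed points under $Y$, we get bijections
$T_a(X)e\to T_a(Y)f$ satisfying (L1)--(L3).

If $\chi_N=m(\theta_1+\dots+\theta_r)$ with distinct irreducible
$\theta_i$, then
\[
 \pr_N(e_\chi)=\frac{m^2r}{|X:N|}(e_{\theta_1}+\dots+e_{\theta_r}).
\]
The map $\Phi_1$ takes this element to $\pr_M(e_{\chi'})$. So
$\chi'_M=m(\theta'_1+\dots+\theta'_r)$, and (L4) follows.

Finally, let $\Phi$ be a link and $z=\sum z_yy\in T_a^\OO(X)$. Let
$\Lambda$ be the $\OO$-span of the elements $uy$, where $y\in Y$ and $u$
is normalized in some $T_{a_1}(\varphi)$ with $a_1\in\GG^\circ$ and
$\varphi\in\cT$. It is a finitely generated module closed under
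multiplication. Applying (L5) to each $z_y$ gives
$\Psi_a(ze)-\pr_Y(z)f\in\pp\Lambda$, which proves (L5) for $\Psi$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $D\leq X$ be a $p$-subgroup, let $\GG=\Aut(X)_D\times\HH$, and let
$N\trianglelefteq X$ be $\GG$-stable. Put $R=D\cap N$ and
$\GG_1=c_{N_X(R)}\GG$. Suppose that $N_N(R)\leq M\leq N$, that $M$ is
$\GG_1$-stable, and that there is a $\GG_1$-link
$\Irr_0(N\mid R)\to\Irr_0(M\mid R)$. Then there is a $\GG$-link
$\Irr_0(X\mid D)\to\Irr_0(Y\mid D)$, where $Y=MN_X(R)$.
\end{proposition}

\begin{proof}
Put $\cS=\Irr_0(N\mid R)$ and $\cT=\Irr_0(M\mid R)$, and extend the given
link to $c_M\GG_1=c_Y\GG$. We have $N\cap Y=M$. Since the defect groups of
a block are conjugate, $\cS$ is disjoint from $c_x\cS$ unless
$x\in NN_X(R)=NY$. Lemmas~\ref{lem:formal}(iv) and~\ref{lem:lift} give
$\GG$-links
\[
 \Irr(X\mid\cS)\longrightarrow\Irr(NY\mid\cS)\longrightarrow
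 \Irr(Y\mid\cT).
\]
By Lemma~\ref{lem:murai}, the outer sets contain $\Irr_0(X\mid D)$ and
$\Irr_0(Y\mid D)$. Suppose that $\chi'\in\Irr(Y\mid\cT)$ lies in
$\Irr_0(Y\mid D^x)$. By the same lemma, $D^x\cap M=R^x$ is a defect group
of the block of a member of $\cT$. So $R^x$ is $M$-conjugate to $R$, and
$x\in Y$. Lemma~\ref{lem:defect} completes the proof.
\end{proof}

\section{The central-defect DGN correspondence}\label{sec:dgn}

\subsection{Generic Jordan blocks}
Let $E$ be an elementary abelian $p$-group. Let
$\RR=k[\xi_d\mid d\in E]$ be a polynomial ring, with field of fractions
$F$, and put
\[
 u=\sum_{d\in E}\xi_d(d-1)\in\RR E.
\]
Then $u^p=0$. For a finite-dimensional $kE$-module $W$, let $u$ act on
$W\otimes_k\RR$ and set
\[
 \mathsf H(W)=\ker u/\im u^{p-1},\qquad
 \mathsf H_F(W)=\mathsf H(W)\otimes_\RR F,\qquad
 r(W)=\dim_F\mathsf H_F(W).
\]
The functors $\mathsf H$ and $\mathsf H_F$ are additive, and $r(W)$ is the
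number of Jordan blocks of $u$ on $W\otimes F$ of size less than $p$. The
first two parts of the next lemma are known (see \cite{FPS07}); we give
direct proofs.

\begin{lemma}\label{lem:jordan}
Let $W$ and $W_1$ be finite-dimensional $kE$-modules.
\begin{enumerate}
\item If $W$ is induced from a proper subgroup, then $r(W)=0$.
\item We have $r(W\otimes W_1)\geq r(W)r(W_1)$, with equality if the right
side is zero.
\item Suppose that $S=\End_k(W)$ is a permutation module whose Brauer
quotient $S(E)$ is a full matrix algebra of degree $n\geq1$. Then the
kernel of $S^E\to S(E)$ annihilates $\mathsf H_F(W)$, and $r(W)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the subgroup $E_0$ has index $p$. The image of $u$
generates the radical of $F[E/E_0]$. By Nakayama's lemma,
$1,u,\dots,u^{p-1}$ is a basis of $FE$ over $FE_0$. So all Jordan blocks
on an induced module have size $p$.

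(ii) Choose an invertible $g\in\End_k(W)\otimes_kF$ that conjugates
$\sum(d-1)\otimes\xi_d$ to $J\otimes1$, with $J$ in Jordan form. The
substitution $\xi_d\mapsto\xi_dd$ is a $k$-algebra map from $\RR$ to the
commutative local ring $FE$. Its composite with the augmentation is the
inclusion $\RR\subseteq F$, so it extends to $F$. Applying it to $g$, we
see that $\sum(d-1)\otimes\xi_dd$ is conjugate to $J\otimes1$ in the ring
$\End_k(W)\otimes_kFE$, in which $1\otimes u$ is central. Now $u$ acts on
$W\otimes(W_1\otimes F)$ as
\[
 \sum_d\xi_d(d\otimes d-1)=\sum_d(d-1)\otimes\xi_dd+1\otimes u,
\]
and this operator is therefore conjugate to $J\otimes1+1\otimes u$.

The latter has one direct summand of dimension $ij$ for each pair of
Jordan blocks of sizes $i$ and $j$. If $i,j<p$, then $p\nmid ij$, so the
summand has a block of size less than $p$. If $i=p$, the summand is
multiplication by $\alpha+\beta$ on
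$F[\alpha,\beta]/(\alpha^p,\beta^j)
=F[\alpha,\beta]/((\alpha+\beta)^p,\beta^j)$, and all its blocks have size
$p$. The case $j=p$ is symmetric.

(iii) The kernel is spanned by relative traces from proper subgroups.
These factor through induced modules, so they act as zero by (i). Thus
$\mathsf H_F(W)$ is a module for $S(E)\otimes F$, and $n$ divides $r(W)$.
Likewise $n$ divides $r(W^*)$. A permutation basis of $S$ has
$\dim S(E)=n^2$ fixed points, so $r(W\otimes W^*)=n^2$ by (i). Now (ii)
gives $0<r(W)r(W^*)\leq n^2$, whence $r(W)=n$.
\end{proof}

\subsection{The correspondence}

\begin{proposition}\label{prop:dgn}
Let $N=KP$, where $K\trianglelefteq N$ and $P$ is a $p$-subgroup. Suppose
that $Z=K\cap P$ is central in $N$ and that $E=P/Z$ is elementary abelian.
Let $\GG=\Aut(N)_{K,P}\times\HH$. Then there is a $\GG$-link
$\Irr_0(N\mid P)\to\Irr_0(N_N(P)\mid P)$.
\end{proposition}

\begin{proof}
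Put $L=N_K(P)$, so that $N_N(P)=LP$. Bars on groups denote quotients by
$Z$. Then $\bar N=\bar K\rtimes E$, $\bar L=C_{\bar K}(E)$ and
$N_{\bar N}(E)=\bar L\times E$.

\medskip\noindent\emph{Step 1: the classical bijection.}
The block idempotents of $k\bar N$ are supported on $p'$-elements, so they
are the $E$-orbit sums of the block idempotents of $k\bar K$. The map
$\Br_E$ kills the sums over nontrivial orbits. For an $E$-stable block $b$
of $\bar K$, a defect group of $b$ in $\bar N$ meets $\bar K$ in a defect
group of $b$ in $\bar K$ \cite[Theorem~9.26]{Nav98}. Hence the blocks of
$\bar N$ with defect group $E$ are given by the $E$-stable defect-zero
blocks $b$ of $\bar K$ with $\Br_E(b)\neq0$. By (B2), the map
$b\mapsto b'=\Br_E(b)$ is a bijection from these onto the defect-zero
blocks of $\bar L$.

Let $W$ and $W'$ be the simple modules of $k\bar Kb$ and $k\bar Lb'$. For
$\lambda\in\Irr(Z)$, (B4) gives characters $\theta\in\Irr(K)$ and
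$\theta'\in\Irr(L)$ over $\lambda$ that reduce to $W$ and $W'$. As $b$ and
$\lambda$ vary, we obtain sets $\cS$ and $\cT$ and a $\GG$-equivariant
bijection $\theta\mapsto\theta'$ between them, with $\theta(1)_p=|K:Z|_p$
and $\theta'(1)_p=|L:Z|_p$. By (B3), $\Irr(N\mid\cS)$ and
$\Irr(LP\mid\cT)$ consist of all the characters in blocks with defect
group $P$.

\medskip\noindent\emph{Step 2: the multiplicity module.}
The action of $\bar K$ on $W$ extends to $\bar N$, because $W$ is simple
and invariant and $E$ is a $p$-group \cite[Theorem~8.11]{Nav98}. The
extension is unique, since $\Hom(E,k^\times)=1$. The algebra
$\End_k(W)=k\bar Kb$ is a direct summand of a permutation $kE$-module and
hence is itself one. Its Brauer quotient is $k\bar Lb'=\End_k(W')$. By
Lemma~\ref{lem:jordan}(iii), $r(W)=\dim W'$ and
\begin{equation}\label{eq:brauer}
 \text{each }z\in(k\bar K)^E\text{ acts on }\mathsf H_F(W)
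 \text{ in the same way as }\Br_E(z).
\end{equation}
In particular, $b'$ acts as the identity. Let $\MM=\Hom_{kL}(W',W)$. This
is a $kE$-module with $b'W=W'\otimes\MM$, so
\begin{equation}\label{eq:rankone}
 \mathsf H_F(W)=W'\otimes\mathsf H_F(\MM),\qquad r(\MM)=1.
\end{equation}
Thus exactly one Jordan block on $\MM\otimes F$ has size less than $p$,
and $m=\dim\MM$ is prime to $p$. Since $W'$ is projective for $\bar L$,
the number $m$ is its multiplicity as a composition factor of $W$. All
constituents of $\theta_L$ lie over $\lambda$, so (B4) gives
$m=[\theta_L,\theta']$.

By \eqref{eq:rankone}, the finitely generated $\RR$-module
$\mathsf H(\MM)$ has rank one. Clearing denominators and common factors,
we find an $\RR$-linear map
\[
 \ell\colon\mathsf H(\MM)\longrightarrow\RR
\]
whose values have greatest common divisor $1$. By unique factorization,
$\ell$ is unique up to a factor in $\RR^\times=k^\times$.

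\medskip\noindent\emph{Step 3: a weak link $\cS\to\cT$.}
Let $\Pi$ be the group of triples $\pi=(a,t,t')$, where
$a\in\GG_\theta^\circ$ and the elements $t\in T_a(\theta)$ and
$t'\in T_a(\theta')$ are normalized. We define two homomorphisms from
$\Pi$ to the roots of unity.

First, $\pi$ acts by $\varphi\mapsto t\varphi t'^{-1}$ on the
$m$-dimensional space of $\KK L$-homomorphisms from a module affording
$\theta'$ to one affording $\theta$. Its determinant is a root of unity.
Let $\delta_p(\pi)$ be the unique root of unity of $p$-power order whose
$m$th power is the $p$-part of this determinant.

Second, since $W$ is simple, Nakayama's lemma shows that $\OO Ke_\theta$
is the full endomorphism ring of a lattice affording $\theta$. The element
$t$ normalizes this ring, so it maps the lattice to a scalar multiple of
itself. As $t$ has finite order, it preserves the lattice. Thus $t$ acts
on $W$, and similarly $t'$ acts on $W'$. By the uniqueness of the
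extension in Step~2, the identity $tx=a(x)t$ holds on $W$ for all
$x\in N$. Let $\pi$ act on $\MM$ by $\varphi\mapsto t\varphi t'^{-1}$, and
on the $k$-algebra $\RR$ by $\xi_d\mapsto\xi_{a(d)}$. The resulting action
on $\MM\otimes\RR$ commutes with $u$, so it passes to $\mathsf H(\MM)$. By
the uniqueness of $\ell$,
\begin{equation}\label{eq:delta}
 \pi^{-1}\circ\ell\circ\pi=\varepsilon(\pi)\,\ell
\end{equation}
for a homomorphism $\varepsilon\colon\Pi\to k^\times$. Let
$\delta_{p'}(\pi)$ be the $p'$-root of unity that lifts
$\varepsilon(\pi)$.

Put $\delta=\delta_p\delta_{p'}$. For roots of unity $\alpha,\beta$ and
for $x\in L$, the definitions give
\[
 \delta(1,\alpha e_\theta,\beta e_{\theta'})=\alpha/\beta,\qquad
 \delta(c_x,xe_\theta,xe_{\theta'})=1.
\]
By the first equality, the formula
\[
 \Phi_a(t)=\delta(a,t,t')\,t'
\]
defines a linear bijection $T_a(\theta)\to T_a(\theta')$ that does not
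depend on $t$ or $t'$. Condition (L1) holds because $\delta$ is a
homomorphism, (L2) is the second equality, and (L4) was noted in Step~1.

The map $\delta$ does not depend on the choice of modules or of $\ell$.
Twisting by $g=(a_1,\sigma)\in\GG$, which acts on $\RR$ by $\sigma$ on $k$
and by $\xi_d\mapsto\xi_{a_1(d)}$, fixes $u$ and carries a set of choices
for $\theta$ to one for $g\theta$. So $\delta(g\pi)=\sigma(\delta(\pi))$,
which is (L3).

\medskip\noindent\emph{Step 4: the congruence.}
Lemma~\ref{lem:lift} extends $\Phi$ to a weak link
$\Psi\colon\Irr(N\mid\cS)\to\Irr(LP\mid\cT)$. By (L4) and Step~1, it
restricts to a weak link $\Irr_0(N\mid P)\to\Irr_0(LP\mid P)$. We apply
Lemma~\ref{lem:test}.

Let $a\in\GG^\circ$ centralize $P$, and let $z$ be the sum of the
$a$-class of $1$ in $N$. Then $z$ commutes with $P$, and $z\in\OO K$
because $N=KP$. So $\Psi_a(ze_{\cS})=\Phi_a(ze_{\cS})$ and
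$\pr_{LP}(z)=\pr_L(z)$. Let $\theta\in\cS$ be $a$-invariant, choose
$\pi=(a,t,t')$ with $t'=\Phi_a(t)$, and write
\[
 ze_\theta=\omega t,\qquad\pr_L(z)e_{\theta'}=\omega't'
 \qquad(\omega,\omega'\in\OO).
\]
We must show that $\omega-\omega'\in\pp$. On $b'W=W'\otimes\MM$, the
element $z$ acts as $\omega\,t'\otimes\pi$, and $\pr_L(z)$ acts as
$\omega't'\otimes1$. Now $\varepsilon(\pi)=1$, and $\pi$ acts trivially on
$\RR$. So $\pi$ acts trivially on $\mathsf H_F(\MM)$, by \eqref{eq:delta}.
Modulo $\pp$ and $Z$, the map $\pr_L$ becomes $\Br_E$. Hence
\eqref{eq:brauer} and \eqref{eq:rankone} show that $\omega t'$ and
$\omega't'$ act in the same way on $W'$, as required.
\end{proof}

\section{Quasisimple components}\label{sec:components}

\subsection{Universal covering groups}

\begin{lemma}\label{lem:cover}
Let $U$ be the universal covering group of a simple group that satisfies
the iAMN condition, and let $R$ be a non-central radical $p$-subgroup of
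$U$. There is an $(\Aut(U)_R\times\HH)$-link
$\Phi\colon\Irr_0(U\mid R)\to\Irr_0(L_R\mid R)$ such that, for $\theta$
lying over $\lambda\in\Irr(Z(U))$,
\begin{equation}\label{eq:strong}
 \Phi_a(ze_\theta)\equiv\pr_{L_R}(z)e_{\theta'}
 \qquad\text{for all }z\in T_a(U)\cap\OO Ue_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$, and use the notation of Definition~\ref{def:iamn}. By (B3),
$\bar\theta$ and $\bar\theta'$ have height zero and defect group $\bar R$,
and $N_{\bar U}(\bar R)=\overline{N_U(R)}\leq\bar L_R$. So
Proposition~\ref{prop:dictionary} gives a link
$\bar\theta\to\bar\theta'$ for a group that contains the image of
$(\Gamma\times\HH)_\theta$. The natural map identifies $\KK Ue_\lambda$
with $\KK\bar Ue_{\bar\lambda}$ and $\OO Ue_\lambda$ with
$\OO\bar Ue_{\bar\lambda}$, compatibly with the projections to $L_R$ and
$\bar L_R$. We thus get a weak $(\Gamma\times\HH)_\theta$-link
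$\theta\to\theta'$. Since $\bar\lambda$ is faithful,
Lemma~\ref{lem:central} turns (L5) for $\bar U$ into \eqref{eq:strong},
and this implies (L5) for $U$. Now apply Lemma~\ref{lem:formal}(iii);
transport preserves \eqref{eq:strong}.
\end{proof}

\subsection{Central products}
The following is a coordinate-free form of the tensor construction in
\cite[Section~2]{NSV20}. As in \cite{Chen}, the block condition need only
be tested on automorphisms that fix each component.

\begin{proposition}\label{prop:components}
Let $N$ be a nontrivial perfect group such that $N/Z(N)$ is a direct
product of simple groups satisfying the iAMN condition. Let $R$ be a
defect group of a block of $N$ that projects nontrivially to every simple
factor, and put $\GG=\Aut(N)_R\times\HH$. Then there are a $\GG$-stable
subgroup $M$ with $N_N(R)\leq M<N$ and a $\GG$-link
$\Irr_0(N\mid R)\to\Irr_0(M\mid R)$.
\end{proposition}

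\begin{proof}
Write $N=(U_1\times\dots\times U_r)/C$, where the $U_i$ are the universal
covering groups of the simple factors and $C$ is central. Automorphisms of
$N$ lift uniquely to the product and permute the $U_i$. By (B3), the Sylow
$p$-subgroup of the preimage of $R$ is a defect group. So it has the form
$\prod R_i$, where each $R_i$ is a non-central defect group in $U_i$.

Apply Lemma~\ref{lem:cover} to one pair $(U_i,R_i)$ in each isomorphism
class, and transport the result to the others. By (L3), the subgroups
$L_i$ and the links $\Phi^i$ so obtained are compatible with all
isomorphisms $(U_i,R_i)\to(U_j,R_j)$. Put $M=(\prod L_i)/C$. This subgroup
is proper and $\GG$-stable, and it contains $N_N(R)$. The links preserve
central characters, so by (B3) the rule
\[
 \chi=\theta_1\otimes\dots\otimes\theta_r\longmapsto
 \chi'=\theta'_1\otimes\dots\otimes\theta'_r
\]
is a $\GG$-equivariant bijection $\Irr_0(N\mid R)\to\Irr_0(M\mid R)$.

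Fix $\chi$, and let $W_i$ and $W'_i$ afford $\theta_i$ and $\theta'_i$. An
\emph{arrow} $i\to j$ is a pair $(a,t)$ consisting of an isomorphism
$a\colon(U_i,R_i)\to(U_j,R_j)$ and a linear bijection $t\colon W_i\to W_j$
with $tx=a(x)t$ for $x\in U_i$. For each arrow there is a linear bijection
$t'\colon W'_i\to W'_j$ with $t'x=a(x)t'$ for $x\in L_i$, unique up to a
scalar. We choose these maps so that $(a,t)\mapsto t'$ respects
composition and equals $\Phi^i_a(t)$ when $i=j$.

To do so, take a base index $o$ in each class of indices joined by arrows.
For each $i$ in the class, take an arrow $s_i\colon o\to i$ and any
corresponding $s'_i$. For an arrow $t\colon i\to j$, put
\[
 t'=s'_j\,\Phi^o(s_j^{-1}ts_i)\,(s'_i)^{-1}.
\]
The compatibility of the $\Phi^i$ shows that this rule has the two
required properties. Every rule with these properties has this form, so
two such rules differ by $t'\mapsto\alpha_j\alpha_i^{-1}t'$ for some
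scalars $\alpha_1,\dots,\alpha_r$.

Let $a\in\GG_\chi^\circ$ induce the permutation $\tau$ of the indices. A
nonzero element of $T_a(\chi)\subseteq\End(\bigotimes W_i)$ has the form
$\bigotimes t_i$ for arrows $(a|_{U_i},t_i)\colon i\to\tau(i)$. Define
\[
 \Phi_a\Bigl(\bigotimes t_i\Bigr)=\bigotimes t'_i.
\]
This is a linear bijection onto $T_a(\chi')$, and (L1), (L2) and (L4) are
clear. Since $\prod_i\alpha_{\tau(i)}\alpha_i^{-1}=1$, it is independent
of all choices. An element $g\in\GG$ carries a set of choices for $\chi$
to one for $g\chi$, so (L3) holds.

By Lemma~\ref{lem:test}, it suffices to check (L5) when $a$ centralizes
$R$. Each $R_i$ is non-central, so $\tau=1$. Let
$\lambda=\bigotimes\lambda_i$ be the central character of $\chi$. Then
$\OO Ne_\lambda=\bigotimes\OO U_ie_{\lambda_i}$, and
$T_a(U_i)\cap\OO U_ie_{\lambda_i}$ is a direct summand of the $i$th factor,
because the quotient is finitely generated and torsion-free. Hence
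\[
 T_a^\OO(N)e_\lambda\subseteq
 \bigotimes_i\bigl(T_a(U_i)\cap\OO U_ie_{\lambda_i}\bigr).
\]
On a pure tensor, (L5) is the product of the congruences
\eqref{eq:strong}, whose terms are $\OO$-multiples of normalized elements.
\end{proof}

\section{Proof of the reduction theorem}\label{sec:reduction}

\subsection{The central-index induction}

\begin{theorem}\label{thm:links}
Let $X$ be a finite group. If every non-abelian simple section of $X$ of
order divisible by $p$ satisfies the iAMN condition, then $\mathsf L(X)$
holds.
\end{theorem}

\begin{proof}
We use induction on $|X:Z|$, where $Z=Z(X)$. The hypothesis passes to
sections of $X$ and to their central extensions. Fix $D$ and put
$\GG=\Aut(X)_D\times\HH$. If $D$ is not a defect group, both character
sets are empty by (B2). If $D\trianglelefteq X$, the identity is a link.
So let $D$ be a non-normal defect group. Then $Z_p\leq O_p(X)\leq D$.

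It suffices to find a $\GG$-stable subgroup $Y$ with $N_X(D)\leq Y<X$ and
a $\GG$-link $\Irr_0(X\mid D)\to\Irr_0(Y\mid D)$. Indeed, $Z\leq Z(Y)$, so
$\mathsf L(Y)$ holds by induction and we can compose the two links.

Let $K>Z$ be a $\GG$-stable normal subgroup of $X$. By \eqref{eq:index}
and induction, Proposition~\ref{prop:descent} applies. It provides $Y$
unless $KD\trianglelefteq X$. In that case
Proposition~\ref{prop:transfer}, with $N=M=KD$ and the identity link,
provides $Y$ unless $X=KN_X(D)$. We may therefore assume that
\begin{equation}\label{eq:frattini}
 X=KN_X(D)\quad\text{for every $\GG$-stable normal subgroup }K>Z.
\end{equation}
Since $O_p(X)Z\leq N_X(D)<X$, it follows that $O_p(X)=Z_p$. Now choose $K$
minimal among the subgroups in \eqref{eq:frattini}.

\medskip\noindent\emph{Case 1: $K\cap D=Z_p$.}
Define $P$ by $P/Z_p=\Omega_1(Z(D/Z_p))$, and put $N=KP$. Then $N$ is
$\GG$-stable, it is normal in $X$ by \eqref{eq:frattini}, and $D\cap N=P$.
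Propositions~\ref{prop:dgn} and~\ref{prop:transfer} give the required link
with $Y=N_X(P)$. This subgroup is proper because $P>O_p(X)$.

\medskip\noindent\emph{Case 2: $K\cap D>Z_p$.}
If $K/Z$ were abelian, $K$ would be nilpotent and $K\cap D\leq O_p(X)$. So
$K/Z$ is a direct product of non-abelian simple groups. By
\eqref{eq:frattini} and minimality, $\GG$ permutes them transitively. Put
$N=[K,K]$ and $R=D\cap N$. Then $N$ is perfect, $K=NZ$ and $K\cap D=RZ_p$.
So $R$ projects nontrivially to one simple factor, and hence to all of
them. By Lemma~\ref{lem:murai}, $R$ is a defect group in $N$.
Propositions~\ref{prop:components} and~\ref{prop:transfer} give the
required link with $Y=MN_X(R)$. This subgroup is proper because
$Y\cap N=M<N$.
\end{proof}

\subsection{The blockwise conclusion}

\begin{proof}[Proof of Theorem~A]
Let $\chi\mapsto\chi'$ be the bijection of the link in
Theorem~\ref{thm:links}. It is equivariant under $\Aut(X)_D\times\HH$, and
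hence under $N_A(D)\times\HH$. By Lemma~\ref{lem:defect} and (B2), it maps
$\Irr_0(b)$ onto $\Irr_0(c)$ for Brauer correspondents $b$ and $c$. Each
$\sigma\in\HH$ therefore fixes equally many characters in these two sets.

Fix $\chi$, and put $H=N_A(D)_{\chi^\HH}$. Equivariance gives
$H=N_A(D)_{(\chi')^\HH}$ and $(H\times\HH)_\chi=(H\times\HH)_{\chi'}$.
Clearly $H\cap X=N_X(D)$ and $C_A(X)\leq H$. For $h\in A_{\chi^\HH}$, both
$D$ and $D^h$ are defect groups of $\bl(\chi^h)$, so they are conjugate in
$X$. Thus $A_{\chi^\HH}=XH$. Restrict the link to $\chi$ and to the
stabilizer of $\chi$ in $c_H\times\HH$. Proposition~\ref{prop:dictionary}
then gives
\[
 (A_{\chi^\HH},X,\chi)_\HH\geq_b(H,N_X(D),\chi')_\HH.\qedhere
\]
\end{proof}

\begin{thebibliography}{NSV20}

\bibitem[Alp76]{Alp76} J. L. Alperin, The main problem of block theory, in
\emph{Proceedings of the Conference on Finite Groups (Park City, 1975)},
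Academic Press, 1976, 341--356.

\bibitem[Bog88]{Bog88} F. A. Bogomolov, The Brauer group of quotient
spaces by linear group actions, \emph{Math. USSR-Izv.} 30 (1988),
455--485.

\bibitem[Ch26a]{Chen} S. Chen, A reduction theorem for the
Alperin--McKay--Navarro conjecture, arXiv:2609.33507.

\bibitem[Ch26b]{ChenCT} S. Chen, Block relations and Clifford theory for
$\HH$-triples, arXiv:2609.33502.

\bibitem[Ch26c]{ChenDGN} S. Chen, A Galois-equivariant
Dade--Glauberman--Nagao correspondence with central defect,
arXiv:2609.37558.

\bibitem[Dad73]{Dad73} E. C. Dade, Block extensions, \emph{Illinois J.
Math.} 17 (1973), 198--272.

\bibitem[Dad78]{Dad78} E. C. Dade, Endo-permutation modules over
$p$-groups I, II, \emph{Ann. of Math.} 107 (1978), 459--494, and 108
(1978), 317--346.

\bibitem[Dad80]{Dad80} E. C. Dade, A correspondence of characters, in
\emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure
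Math. 37, Amer. Math. Soc., 1980, 401--403.

\bibitem[FPS07]{FPS07} E. M. Friedlander, J. Pevtsova and A. Suslin,
Generic and maximal Jordan types, \emph{Invent. Math.} 168 (2007),
485--522.

\bibitem[Fu23]{Fu} Q. Fu, An equivariant bijection of irreducible Brauer
characters above the Dade--Glauberman--Nagao correspondence,
arXiv:2311.06471.

\bibitem[IMN07]{IMN07} I. M. Isaacs, G. Malle and G. Navarro, A reduction
theorem for the McKay conjecture, \emph{Invent. Math.} 170 (2007),
33--101.

\bibitem[JLW17]{JLW} Y. Jiang, K. J. Lim and J. L. Wang, On the Brauer
constructions and generic Jordan types of Young modules, arXiv:1707.04075.

\bibitem[Lad11]{Lad11} F. Ladisch, Character correspondences induced by
magic representations, \emph{J. Algebra} 331 (2011); arXiv:1004.4538.

\bibitem[MM20]{MM} A. Marcus and V.-A. Minu\c{t}\u{a}, Blockwise relations
between triples, and derived equivalences for wreath products,
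arXiv:2008.11549.

\bibitem[Mur94]{Mur94} M. Murai, Block induction, normal subgroups and
characters of height zero, \emph{Osaka J. Math.} 31 (1994), 9--25.

\bibitem[Mur11]{Mur11} M. Murai, On a minimal counterexample to the
Alperin--McKay conjecture, \emph{Proc. Japan Acad. Ser. A} 87 (2011),
192--193.

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite
Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge Univ. Press,
1998.

\bibitem[Nav04]{Nav04} G. Navarro, The McKay conjecture and Galois
automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem[NS14]{NS14} G. Navarro and B. Sp\"ath, On Brauer's height zero
conjecture, \emph{J. Eur. Math. Soc.} 16 (2014), 695--747.

\bibitem[NSV20]{NSV20} G. Navarro, B. Sp\"ath and C. Vallejo, A reduction
theorem for the Galois--McKay conjecture, \emph{Trans. Amer. Math. Soc.}
373 (2020), 6157--6183.

\bibitem[Pui86]{Pui86} L. Puig, Local extensions in endo-permutation
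modules split: a proof of Dade's theorem, in \emph{S\'eminaire sur les
groupes finis III}, Publ. Math. Univ. Paris VII 25, 1986, 199--205.

\bibitem[Sp13]{Sp13} B. Sp\"ath, A reduction theorem for the
Alperin--McKay conjecture, \emph{J. Reine Angew. Math.} 680 (2013),
153--189.

\bibitem[Sp18]{Sp18} B. Sp\"ath, Reduction theorems for some global-local
conjectures, in \emph{Local Representation Theory and Simple Groups}, EMS
Ser. Lect. Math., Eur. Math. Soc., 2018.

\bibitem[Tur08]{Tur08} A. Turull, Above the Glauberman correspondence,
\emph{Adv. Math.} 217 (2008), 2170--2205.

\bibitem[Whe96]{Whe96} W. W. Wheeler, Generic module theory,
\emph{J. Algebra} 185 (1996), 205--228.

\end{thebibliography}
\end{document}
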